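\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two Agents Suffice:\\ From Proportionality to the Core for Indivisible Public Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which feasibility constraints allow indivisible public goods to be chosen fairly for every group of agents? Fain, Munagala, and Shah gave approximate core outcomes for matroid, matching, and packing constraints. They suggested that the existence of such outcomes may be tied to efficient optimization for a single agent.

We establish such a connection for $k$-extendible constraints, a class that includes all intersections of $k$ matroids. Suppose that in every minor of the constraint, any \emph{two} agents can each get half of their optimal utility, up to an additive error $g(V)$, where $V$ is the sum of the two optima. We show that if $\sum_j g(2^j)/2^j$ converges, then local search is an approximation scheme for one agent. Moreover, for \emph{any} number of agents and any fixed $\delta>0$, a $(\delta,O(1))$-core outcome exists and can be found in polynomial time, even if a constant number of budget constraints is added. Thus a purely existential guarantee for two individuals yields an efficient guarantee for all coalitions. The result becomes false if extendibility is dropped, or if the error is only assumed to be $o(V)$.
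\end{abstract}

\section{Introduction}

A city that selects public projects can rarely select them freely. Some projects compete for a site, others need the same crew, and all of them cost money. Such constraints limit how well the city can compromise among its residents.

Suppose first that the residents form two camps, each with a favorite feasible plan. A natural compromise gives each camp roughly half the value of its plan. Now suppose that there are a million residents with different preferences. We would like every group of them to do roughly as well as its size warrants. This looks far more demanding. There are exponentially many groups, and a compromise that is good for a camp on average may leave a large part of that camp with nothing. In this paper we show that, for a broad class of constraints, the ability to compromise between two camps already implies fairness to every group.

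\subsection{Public Goods Model}

We use the model of Fain, Munagala, and Shah~\cite{FMS}. There are $n$ agents and a set $E$ of $m$ elements. Agent $i$ has utility $u_{ij}\in[0,1]$ for element $j$, and $u_i(X)=\sum_{j\in X}u_{ij}$. We extend all weights and costs to sets in the same additive way. The feasible outcomes form a nonempty family $\F\subseteq 2^E$ that is closed under taking subsets. Algorithms access $\F$ by membership queries. We write $V_i=\max_{X\in\F}u_i(X)$.

\paragraph{Extendible Constraints.}
For an integer $k\ge1$, the family $\F$ is \emph{$k$-extendible}~\cite{Mestre} if the following holds. Whenever $C\subseteq D\in\F$, $j\notin D$, and $C\cup\{j\}\in\F$, there is $Z\subseteq D\setminus C$ with $|Z|\le k$ and $(D\setminus Z)\cup\{j\}\in\F$. In words, one project displaces at most $k$ others. Examples are intersections of $k$ matroids, matchings in hypergraphs with edges of size at most $k$, and independent sets in conflict graphs of maximum degree $k$.

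\paragraph{Minors.}
Let $C\in\F$ and $U\subseteq E\setminus C$. \emph{Contracting} $C$ and \emph{restricting} to $U$ gives the \emph{minor} $\{X\subseteq U: X\cup C\in\F\}$. This is the choice that remains after some projects have been accepted and others rejected. A minor of a minor is a minor, and minors inherit $k$-extendibility.

\paragraph{Budget Constraints.}
We may also impose $K\ge0$ budgets $c_s(X)\le 1$, for $s=1,\dots,K$, with arbitrary nonnegative costs. An outcome is then feasible if it lies in $\F$ and meets all the budgets.

\subsection{Prior Work: Proportionality and the Core}

An outcome is \emph{proportional} if each agent $i$ gets at least $V_i/n$~\cite{CFS}. The core makes a similar promise to groups. With indivisible goods, both promises have to be relaxed.

\begin{definition}[\cite{FMS}]\label{def:core}
A feasible outcome $X$ is a \textbf{$(\delta,\alpha)$-core outcome} if there are no nonempty set $S$ of agents and feasible outcome $Y$ such that
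\[
\frac{|S|}{n}\,u_i(Y)\ \ge\ (1+\delta)\,u_i(X)+\alpha\qquad\text{for all } i\in S,
\]
with at least one inequality strict.
\end{definition}

The goal is to make $\delta$ arbitrarily small while keeping $\alpha$ independent of $n$ and $m$. Fain et al.\ obtained a $(0,2)$-core for matroids and a $(\delta,8+6/\delta)$-core for matchings. For packing constraints with large capacities, their additive term is logarithmic. Their matching algorithm borrows short augmentations from an algorithm for a single agent, and they closed by asking whether efficiency results and existence results are connected more generally.

\subsection{Our Results}

Our hypothesis involves only two agents, and it makes no reference to computation.

\begin{definition}\label{def:split}
Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing. The family $\F$ is \textbf{$g$-splittable} if, in every minor and for any two agents, some outcome $X$ satisfies
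\[
u_i(X)\ \ge\ \frac{V_i}{2}-g(V_1+V_2)\qquad\text{for } i=1,2,
\]
where $V_1,V_2$ are the optimal utilities in that minor. We call $g$ \textbf{summable} if $\sum_{j\ge0}g(2^j)/2^j<\infty$.
\end{definition}

Summability is a mild requirement. It allows errors of order $V^{0.99}$, or even $V/\log^{1.01}V$. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $k$, $K$, a summable function $g$, and $\delta\in(0,1]$. There is a constant $\alpha$ with the following property. If the constraints consist of a $k$-extendible, $g$-splittable family and $K$ budgets, then for any number of agents a $(\delta,\alpha)$-core outcome exists and can be computed in polynomial time.
\end{theorem}

The proof goes from two agents down to one, and then up to $n$. The intermediate property says that a poor outcome can always be improved by a small change.

\begin{definition}\label{def:exchange}
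The family $\F$ has \textbf{$(\eps,L)$-short exchanges} if the following holds for all $X,Y\in\F$ and all weights $w\ge0$ with $w(Y\setminus X)>(1+\eps)\,w(X\setminus Y)$. There are $R\subseteq X\setminus Y$ and $A\subseteq Y\setminus X$, each of size at most $L$, such that $(X\setminus R)\cup A\in\F$ and $w(A)>w(R)$.
\end{definition}

The first step, proved in Section~\ref{sec:exchange}, is our main technical contribution.

\begin{theorem}\label{thm:exchange}
For every $k$, summable $g$, and $\eps\in(0,1]$, there is $L$ such that every $k$-extendible, $g$-splittable family has $(\eps,L)$-short exchanges. If $g(V)=O(V^{1-\gamma})$ for a fixed $\gamma>0$, then $L=(2k/\eps)^{O(1/\eps)}$.
\end{theorem}

In particular, every local optimum for a single agent is within a factor $1+\eps$ of the global optimum. After the usual rounding of utilities, local search is a polynomial time approximation scheme. So the mere existence of fair outcomes forces single-agent optimization to be easy to approximate.

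The second step, proved in Section~\ref{sec:core}, generalizes the local search of~\cite{FMS} and adds budgets.

\begin{theorem}\label{thm:core}
Let $\delta\in(0,1]$ and $L\ge1$, and suppose that $\F$ has $(\delta/20,L)$-short exchanges. Then a $(\delta,4L)$-core outcome can be computed in polynomial time for fixed $L$ and $\delta$. With $K\ge1$ budgets, the same holds with additive term $O\big(LK\delta^{-2}\log(2K/\delta)\big)$.
\end{theorem}

Theorems~\ref{thm:exchange} and~\ref{thm:core} together give Theorem~\ref{thm:main}. They also show that an existence theorem for the core, with a reasonable dependence on $\delta$, need only be proved for two agents.

\begin{corollary}\label{cor:two}
Fix $k$, $\gamma\in(0,1)$, and a function $\alpha_0(\delta)=O(\exp(\delta^{-\gamma}))$. Suppose that $\F$ is $k$-extendible, and that in every minor any two agents have a $(\delta,\alpha_0(\delta))$-core outcome for every $\delta\in(0,1]$. Then $\F$ is $g$-splittable for a summable $g$ that depends only on $\alpha_0$. Hence the conclusions of Theorems~\ref{thm:main} and~\ref{thm:exchange} hold.
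\end{corollary}

Among the constraints covered are intersections of two matroids and planar conflict graphs of bounded degree, with or without budgets (Examples~\ref{ex:planar} and~\ref{ex:matroid}). Finally, Section~\ref{sec:lower} shows that neither extendibility nor a condition on the growth of $g$ can be omitted.

\begin{theorem}\label{thm:lower}
Fix $\delta\ge0$. For each of the following descriptions there is a class of families that fits it, and that for every $\alpha$ contains an instance with no $(\delta,\alpha)$-core outcome.
\begin{enumerate}
\item[(a)] All families are $g$-splittable with $g\equiv2$.
\item[(b)] All families are $k$-extendible and $g$-splittable, for a common $k$ and a common $g(V)=o(V)$.
\end{enumerate}
\end{theorem}

An error of $o(V)$ for two agents is necessary for the conclusion of Theorem~\ref{thm:main} to hold in all minors and for all $\delta$ (Section~\ref{sec:prelude}). A summable error is sufficient. We do not determine the exact threshold between the two.

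\subsection{Related Work}

\paragraph{The Core under Constraints.}
A different version of the core scales the budget of a coalition instead of its utility. For that version, Becker, Greger, and Peters~\cite{BGP} recently proved existence in approval-based committee elections, and Skowron~\cite{Skowron} proved existence up to one project in participatory budgeting with additive utilities. Both results concern a single budget. For general constraints, Mavrov, Munagala, and Shen~\cite{MMS} and Masa\v{r}\'ik, Pierczy\'nski, and Skowron~\cite{MPS} modify the core so that the power of a coalition depends on what the other agents could select. We keep Definition~\ref{def:core} and ask which constraints can meet it. As far as we know, no reduction to two agents was known before.

\paragraph{Separators and Local Search.}
Splittability plays the role that balanced separators play in graphs. Recursive use of separators goes back to Lipton and Tarjan~\cite{LT}. Benjamini, Schramm, and Shapira~\cite{BSS} carried it out with a summable loss, and Moshkovitz and Shapira~\cite{MS} showed that such a growth condition is essentially needed. Separators also explain why local search works for many unweighted geometric problems~\cite{CH,MR,HQ}. Our setting has no underlying graph, a split supplies only one of its two halves, and the weights are arbitrary. We handle the weights by shifting~\cite{HM}, much as Gupta and Peng~\cite{GP} do for matchings. Extendibility alone does not make local search near-optimal~\cite{CRV}.

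\section{Prelude: Repairing and Splitting}\label{sec:prelude}

We use extendibility only through the following standard consequence.

\begin{lemma}\label{lem:repair}
Let $\F$ be $k$-extendible, $C\subseteq D\in\F$, and $A\cap D=\emptyset$. If $C\cup A\in\F$, then there is $Z\subseteq D\setminus C$ with $|Z|\le k|A|$ and $(D\setminus Z)\cup A\in\F$.
\end{lemma}
\begin{proof}
Insert the elements of $A$ into $D$ one at a time. At each insertion, apply the definition with the protected set consisting of $C$ and the elements of $A$ already inserted.
\end{proof}

Next we relate the core for two agents to splittability.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
In a $(\delta,\alpha_0(\delta))$-core outcome $X$, neither agent blocks alone. Hence $V_i/2\le(1+\delta)u_i(X)+\alpha_0(\delta)$, which gives $u_i(X)\ge V_i/2-\delta V_i-\alpha_0(\delta)$. There are finitely many outcomes, so $\F$ is $g$-splittable for
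\[
g(V)=\inf_{0<\delta\le1}\big(\delta V+\alpha_0(\delta)\big).
\]
For $j\ge2$, the choice $\delta=(2/j)^{1/\gamma}$ gives $g(2^j)/2^j\le(2/j)^{1/\gamma}+O\big((\sqrt e/2)^j\big)$. Thus $g$ is summable.
\end{proof}

For an arbitrary function $\alpha_0$, the same formula gives $g(V)=o(V)$. This is the necessary condition mentioned above.

\paragraph{Conflict Graphs.}
Let $\F$ consist of the independent sets of a graph $G$. Apart from elements that can never be chosen, its minors are given by induced subgraphs. Consider two agents with optimal outcomes $O_1,O_2$ in such a minor, and define a weight on the vertices of $G$ by
\begin{equation}\label{eq:weight}
w(j)=u_{1j}\,\mathbf 1[j\in O_1]+u_{2j}\,\mathbf 1[j\in O_2].
\end{equation}
Each weight is at most $2$, and the total weight is $V=V_1+V_2$.

\begin{lemma}\label{lem:pieces}
Let $D$ be a set of vertices. Partition the vertices of $G$ into pieces so that every edge between two pieces has an endpoint in $D$. Let $\sigma^2$ be the sum of the squared weights of the pieces. Then some independent set $X\subseteq O_1\cup O_2$ has $u_i(X)\ge V_i/2-w(D)-\sigma$ for $i=1,2$.
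\end{lemma}
\begin{proof}
Give each piece independently to a uniformly random agent $i$, and select the vertices of $O_i$ in it. The utility of agent $i$ from her own pieces has mean $V_i/2$ and variance at most $\sigma^2/4$. By Chebyshev's inequality, it falls below $V_i/2-\sigma$ with probability at most $1/4$. So some assignment is good for both agents. Deleting $D$ from the selected set makes it independent, and costs each agent at most $w(D)$ of the utility we counted.
\end{proof}

\begin{example}\label{ex:planar}
Every planar graph with vertex weights $w\ge0$ has a set of weight $O\big((\sum_jw(j)^2)^{1/2}\big)$ whose removal leaves components with at most $2/3$ of the total weight~\cite{Djidjev}. For the weights~\eqref{eq:weight}, splitting a component of weight $t$ therefore costs $O(\sqrt t)$. Assume $V\ge4$, and repeat until all components have weight at most $\sqrt V$. The usual geometric sum~\cite{LT} bounds the weight removed by $O(V^{3/4})$. Taking the removed vertices as singleton pieces, we also have $\sigma\le V^{3/4}$. So planar conflict graphs are $O(V^{3/4})$-splittable, and Theorem~\ref{thm:main} applies when their degree is bounded.
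\end{example}

\section{From Two Agents to Short Exchanges}\label{sec:exchange}

\subsection{Proof Idea}

Suppose that replacing a set $P$ by a set $Q$ increases the weight by a constant factor. We invent two agents, one who defends $P$ and one who wants $Q$. A fair compromise between them gives up about half of $P$ and gains about half of $Q$. This is an exchange of half the size with almost the same profit ratio. We contract the part of $P$ that was kept, and repeat. Summability keeps the total loss in the ratio small.

The process ends with an exchange of small \emph{weight}, which may still contain many light elements. We therefore first use extendibility to pass to elements of comparable weight.

\subsection{Halving an Exchange}

For $\eta\in(0,1]$, let $M=M(g,\eta)\ge2$ be a power of two such that
\begin{equation}\label{eq:M}
\sum_{s:\ 2^s\ge M/2}\frac{g(2^{s+3})+1}{2^s}\ \le\ \frac\eta9 .
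\end{equation}
Such an $M$ exists because $g$ is summable. If $g(V)=O(V^{1-\gamma})$, it can be taken polynomial in $1/\eta$.

\begin{lemma}\label{lem:halve}
Let $\F$ be $g$-splittable, and let $P,Q\in\F$ be disjoint. Let $w$ take values in $[0,1]$ and satisfy $w(Q)>(1+2\eta)\,w(P)$. Then there are $R\subseteq P$ and $A\subseteq Q$ such that
\[
(P\setminus R)\cup A\in\F,\qquad 0<w(A)\le M,\qquad w(A)\ge(1+\eta)\,w(R).
\]
\end{lemma}
\begin{proof}
Let $\rho=1/(1+2\eta)$ and $t_j=w(Q)/2^j$. Let $T\ge0$ be the first index with $t_T\le M$, and put
\[
\theta_j=\sum_{i=1}^{j}\frac{g(4t_i)+1}{t_i}\qquad(0\le j\le T).
\]
The numbers $t_1,\dots,t_T$ exceed $M/2$ and lie in distinct intervals $(2^s,2^{s+1}]$. So~\eqref{eq:M} gives $\theta_j\le\eta/9$, and in particular $\rho+\theta_j\le1$.

For $j=0,\dots,T$ we construct $R_j\subseteq P$ and $A_j\subseteq Q$ such that $(P\setminus R_j)\cup A_j\in\F$ and
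\begin{equation}\label{eq:invariant}
(1-\theta_j)\,t_j\le w(A_j)\le t_j,\qquad w(R_j)\le(\rho+\theta_j)\,t_j .
\end{equation}
Start with $R_0=P$ and $A_0=Q$. Given $R_j$ and $A_j$ with $j<T$, contract $P\setminus R_j$ and restrict to $R_j\cup A_j$. Both $R_j$ and $A_j$ are feasible in this minor. Let agent~1 have utility $w$ on $R_j$, let agent~2 have utility $w$ on $A_j$, and let all their other utilities be zero. Then $V_1=w(R_j)$, $V_2=w(A_j)$, and $V_1+V_2\le2t_j=4t_{j+1}$.

Let $H$ be the outcome given by Definition~\ref{def:split}. Put $R_{j+1}=R_j\setminus H$ and $A'=A_j\cap H$. Then $(P\setminus R_{j+1})\cup A'=(P\setminus R_j)\cup H\in\F$, and
\[
w(R_{j+1})\le\frac{w(R_j)}2+g(4t_{j+1}),\qquad w(A')\ge\frac{w(A_j)}2-g(4t_{j+1}).
\]
Obtain $A_{j+1}$ by deleting elements from $A'$ until its weight is at most $t_{j+1}$. If anything is deleted, then $w(A_{j+1})\ge t_{j+1}-1$. In either case~\eqref{eq:invariant} holds for $j+1$.

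Take $R=R_T$ and $A=A_T$. Then $0<w(A)\le M$, and
\[
\frac{w(A)-(1+\eta)\,w(R)}{t_T}\ \ge\ \frac{\eta}{1+2\eta}-(2+\eta)\,\theta_T\ \ge\ 0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exchange}}

Let $X$, $Y$, and $w$ be as in Definition~\ref{def:exchange}. We contract $X\cap Y$ and work in the resulting minor. There, $P=X\setminus Y$ and $Q=Y\setminus X$ are disjoint feasible sets with $w(Q)>(1+\eps)w(P)$. Set
\[
\eta=\eps/16,\qquad \lambda=2k/\eta,\qquad J=\lceil1/\eta\rceil,\qquad M=M(g,\eta).
\]

\paragraph{Grouping Elements.}
The \emph{level} of an element $j$ is $\ell(j)=\lfloor\log_\lambda w(j)\rfloor$, or $-\infty$ if $w(j)=0$. Choose a residue class modulo $J$ such that the elements of $P\cup Q$ with levels in this class have total weight at most $w(P\cup Q)/J\le2\eta\,w(Q)$. Call them the \emph{gap elements}. For each integer $c$ in the class, define
\begin{align*}
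Q_c&=\{j\in Q:\ c<\ell(j)<c+J\},\\
P_c&=\{j\in P:\ c\le\ell(j)\le c+J\},\\
H_c&=\{j\in P:\ \ell(j)>c+J\}.
\end{align*}
The sets $Q_c$ partition the elements of $Q$ that have positive weight and are not gap elements. A gap element of $P$ lies in two of the sets $P_c$, and any other element lies in at most one. Since $w(P)\le(1-\eps/2)\,w(Q)=(1-8\eta)\,w(Q)$, we get
\begin{equation}\label{eq:windows}
\sum_cw(Q_c)\ge(1-2\eta)\,w(Q),\qquad \sum_cw(P_c)\le(1-6\eta)\,w(Q).
\end{equation}

\paragraph{Keeping the Heavier Elements.}
Apply Lemma~\ref{lem:repair} with $C=\emptyset$, $D=Q_c$, and $A=H_c$. It gives $Q'_c\subseteq Q_c$ such that $Q'_c\cup H_c$ is feasible and $|Q_c\setminus Q'_c|\le k|H_c|$. Every element of $Q_c$ weighs less than $\lambda^{c+J}$. Since $\lambda\ge2$, the total weight lost is at most
\[
\sum_ck|H_c|\,\lambda^{c+J}\ =\ k\sum_{j\in P}\ \sum_{c:\ c+J<\ell(j)}\lambda^{c+J}\ \le\ k\sum_{j\in P}\frac{2w(j)}{\lambda}\ =\ \eta\,w(P).
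\]
Therefore $\sum_cw(Q'_c)\ge(1-3\eta)\,w(Q)$. As $1-3\eta>(1+2\eta)(1-6\eta)$, Equation~\eqref{eq:windows} shows that some $c$ satisfies
\[
w(Q'_c)>(1+2\eta)\,w(P_c).
\]
Fix this $c$.

\paragraph{Shrinking the Exchange.}
Contract $H_c$ and restrict to $P_c\cup Q'_c$. Both $P_c$ and $Q'_c$ are feasible in this minor. After division by $\lambda^{c+J+1}$, all weights in the minor lie in $[\lambda^{-(J+1)},1]$. Lemma~\ref{lem:halve} now gives $R\subseteq P_c$ and a nonempty $A\subseteq Q'_c$ such that $H_c\cup(P_c\setminus R)\cup A$ is feasible and
\[
|R|,|A|\le M\lambda^{J+1},\qquad w(R)\le\frac{w(A)}{1+\eta}\le\Big(1-\frac\eta2\Big)w(A).
\]

\paragraph{Restoring the Lighter Elements.}
Apply Lemma~\ref{lem:repair} with $C=H_c\cup(P_c\setminus R)$ and $D=P\setminus R$. It gives $Z\subseteq D\setminus C$ with $|Z|\le k|A|$ such that $(P\setminus(R\cup Z))\cup A$ is feasible. In the original weights, each element of $Z$ weighs less than $\lambda^c$, and each element of $A$ weighs at least $\lambda^{c+1}$. Hence
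\[
w(Z)<k|A|\,\lambda^c\le\frac\eta2\,w(A).
\]
It follows that $w(R\cup Z)<w(A)$. So removing $R\cup Z$ and adding $A$ is the required exchange, and $L=\lceil(k+1)M\lambda^{J+1}\rceil$ suffices. \qed

\section{From Short Exchanges to the Core}\label{sec:core}

We now prove Theorem~\ref{thm:core}. As in~\cite{FMS}, we run local search on a smoothed Nash welfare. We enforce the budgets by an exponential penalty, a standard device for packing problems~\cite{PST}.

\subsection{Algorithm}

Let $\eps=\delta/20$ and $\tau=\eps n/m$. If $K\ge1$, let $\beta=\eps^{-1}\ln(K/\eps)$, and call an element \emph{cheap} if each of its $K$ costs is at most $\eps/(\beta L)$. Define
\[
\Psi(X)=\sum_{i=1}^n\ln\big(L+u_i(X)\big)-\frac{2n}{\beta}\sum_{s=1}^Ke^{\beta(c_s(X)-1)} .
\]
If $K=0$, every element is cheap and the second term is absent. A \emph{move} removes at most $L$ elements and adds at most $L$ cheap elements, in such a way that the result lies in $\F$. Moves need not respect the budgets.

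\begin{enumerate}
\item Start with $X=\emptyset$.
\item For every move, compute the change in $\Psi$ to within $\tau/4$.
\item If some computed change exceeds $\tau/2$, make that move and return to Step~2. Otherwise, output $X$.
\end{enumerate}

\subsection{Analysis}

Each move made increases $\Psi$ by more than $\tau/4$. The initial value is at least $n\ln L-2n$, and $\Psi$ never exceeds $n\ln(L+m)$. So there are $O(\eps^{-1}m\log(2m))$ iterations, each of which examines $(m+1)^{O(L)}$ moves. Let $X$ be the output. No move from $X$ increases $\Psi$ by more than $\tau$.

\paragraph{Linearizing the Objective.}
Let $\mu_s=2n\,e^{\beta(c_s(X)-1)}$. For each element $j$, put
\[
a(j)=\sum_{i}\frac{u_{ij}}{u_i(X)+2L},\qquad r(j)=\sum_{i:\ u_i(X)>0}\frac{u_{ij}}{u_i(X)},\qquad p(j)=\sum_s\mu_s\,c_s(j).
\]
Then $r(X)\le n$, and $a(j)\le r(j)$ for $j\in X$. We claim that a move removing $R$ and adding $A$ satisfies
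\begin{equation}\label{eq:gain}
\Psi\big((X\setminus R)\cup A\big)-\Psi(X)\ \ge\ \big(a(A)-e^{\eps}p(A)\big)-\big(r(R)-e^{-\eps}p(R)\big).
\end{equation}
To see this, use $h/(x+h)\le\ln(x+h)-\ln x\le h/x$ and $u_i(R),u_i(A)\le L$. Removing $R$ lowers the sum of logarithms by at most $r(R)$, and then adding $A$ raises it by at least $a(A)$. Throughout the move, each $c_s$ stays within $\eps/\beta$ of $c_s(X)$. So the derivative of the penalty with respect to $c_s$ stays between $e^{-\eps}\mu_s$ and $e^{\eps}\mu_s$. This proves~\eqref{eq:gain}.

\paragraph{Feasibility.}
Removing a single element $j\in X$ is a move. By~\eqref{eq:gain},
\begin{equation}\label{eq:single}
r(j)-e^{-\eps}p(j)+\tau\ \ge\ 0\qquad\text{for all } j\in X.
\end{equation}
Summing over $X$ gives $p(X)\le e^{\eps}(1+\eps)n<2n$. If $c_s(X)>1$ for some $s$, then $p(X)\ge\mu_sc_s(X)>2n$, a contradiction. So $X$ meets every budget.

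\paragraph{Comparison with Other Outcomes.}
Define the weights
\[
w(j)=\begin{cases}r(j)-e^{-\eps}p(j)+\tau&\text{if } j\in X,\\ \max\{0,\ a(j)-e^{\eps}p(j)-\tau\}&\text{if } j\notin X.\end{cases}
\]
They are nonnegative by~\eqref{eq:single}, and $w(j)\ge a(j)-e^{\eps}p(j)-\tau$ for every $j$.

No move has $w(A)>w(R)$. Indeed, we could drop the elements of zero weight from $A$, leaving a nonempty set, and~\eqref{eq:gain} would then give a gain of more than $\tau$.

Let $Y$ be a feasible outcome that consists of cheap elements. By Definition~\ref{def:exchange}, we have $w(Y\setminus X)\le(1+\eps)w(X\setminus Y)$, and so $w(Y)\le(1+\eps)w(X)$. Consequently,
\begin{equation}\label{eq:compare}
a(Y)\ \le\ e^{\eps}p(Y)+\eps n+(1+\eps)\big((1+\eps)n-e^{-\eps}p(X)\big).
\end{equation}
To bound $p(Y)$, consider each budget separately. If $c_s(X)\ge1-\eps$, then $\mu_s\le\mu_sc_s(X)/(1-\eps)$. Otherwise $\mu_s\le2ne^{-\beta\eps}=2\eps n/K$. Hence
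\[
p(Y)\ \le\ \sum_s\mu_s\ \le\ \frac{p(X)}{1-\eps}+2\eps n .
\]
Substitute this into~\eqref{eq:compare}. Since $\eps\le1/20$, the coefficient of $p(X)$ is $e^{\eps}/(1-\eps)-(1+\eps)e^{-\eps}\le3\eps$, and the remaining terms sum to at most $(1+6\eps)n$. Using $p(X)<2n$, we conclude that
\begin{equation}\label{eq:pf}
\sum_{i=1}^n\frac{u_i(Y)}{u_i(X)+2L}\ =\ a(Y)\ \le\ (1+12\eps)\,n\ \le\ (1+\delta)\,n .
\end{equation}

\paragraph{Approximate Core.}
Let $b=K\beta L/\eps$, with $b=0$ if $K=0$, and let $\alpha=4L+b$. Suppose that $S$ and $Y'$ violate Definition~\ref{def:core}. Since $Y'$ meets the budgets, at most $b$ of its elements are not cheap. Let $Y$ be the set of its cheap elements. Then
\[
\frac{|S|}{n}\,u_i(Y)\ \ge\ (1+\delta)\,u_i(X)+4L\ \ge\ (1+\delta)\big(u_i(X)+2L\big)\qquad\text{for all } i\in S,
\]
with strict inequality for some $i$. Summing $u_i(Y)/(u_i(X)+2L)$ over $S$ contradicts~\eqref{eq:pf}. So $X$ is a $(\delta,\alpha)$-core outcome. This proves Theorem~\ref{thm:core}, and with it Theorem~\ref{thm:main}. \qed

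\medskip
When short exchanges are already known, Theorem~\ref{thm:core} can be used directly.

\begin{example}\label{ex:matroid}
Lee, Sviridenko, and Vondr\'ak~\cite{LSV} proved the following for two matroids and nonnegative weights. A common independent set that cannot be improved by adding and removing $O(1/\eps)$ elements is within a factor $1+\eps$ of optimal. Applying this after contracting $X\cap Y$ and restricting to the symmetric difference of $X$ and $Y$ gives $(\eps,O(1/\eps))$-short exchanges. Hence the intersection of any two matroids has a $(\delta,O(1/\delta))$-core outcome. This is the same order as the bound of~\cite{FMS} for matchings.
\end{example}

\section{Lower Bounds}\label{sec:lower}

We prove the two parts of Theorem~\ref{thm:lower} in turn. In both, the feasible outcomes are the independent sets of a graph, and all utilities are $0$ or $1$.

\subsection{Extendibility Is Needed}

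Consider disjoint unions of stars and isolated vertices. This class is closed under taking induced subgraphs.

\paragraph{Two Agents.}
Select all isolated vertices. In star $t$, select the center to the extent $x_t\in[0,1]$ and all leaves to the extent $1-x_t$. Averaging the two agents' optimal choices gives each agent $i$ at least $V_i/2$. The points $x$ with this property form a cube cut by two linear inequalities, so one of them has at most two fractional coordinates. Rounding these down to $0$ costs each agent at most $2$. Thus the class is $g$-splittable with $g\equiv2$.

\paragraph{Many Agents.}
Take $N>4\alpha$ stars with $\ell$ leaves each. There are $N$ agents who value all the centers. For each star there is one further agent who values its leaves.

Suppose that $X$ is a $(\delta,\alpha)$-core outcome. The first $N$ agents do not block, so $X$ contains at least $(N/2-\alpha)/(1+\delta)\ge N/(4+4\delta)$ centers. The leaf agents of those stars have utility $0$, and they form at least a $1/(8+8\delta)$ fraction of all agents. They block with the set of all leaves once $\ell>(8+8\delta)\alpha$. This proves part~(a).

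\subsection{A Sublinear Error Is Not Enough}

We construct graphs that can be divided cheaply between two agents, but not in a way that treats most members of a large population well. The construction uses the covers of Arzhantseva, Guentner, and \v{S}pakula~\cite{AGS}, and is in the spirit of the relative expanders of Arzhantseva and Tessera~\cite{AT}. We give a direct argument.

\paragraph{Construction.}
Fix an integer $d>256(1+\delta)^2$. For each positive integer $\ell$, let $H$ be a $d$-regular bipartite graph of girth greater than $\ell$. Such graphs exist~\cite{ES}. On $V(H)\times\mathbb F_2^{E(H)}$, join $(v,z)$ to $(v',z+\mathbf 1_e)$ for every edge $e=vv'$ of $H$. Let $B$ be a connected component of this graph, and let $N$ be its number of vertices. As a cover of $H$, the graph $B$ is $d$-regular and bipartite, and its girth exceeds $\ell$. We call $z$ the \emph{label} of $(v,z)$.

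\begin{lemma}\label{lem:labels}
If the labels of two vertices of $B$ differ in $h\le\ell$ coordinates, then the vertices are at distance at most $h$ in $B$.
\end{lemma}
\begin{proof}
Let the vertices be $(v,z)$ and $(v',z')$. A walk between them projects to a walk from $v$ to $v'$ in $H$, and $z+z'$ marks the edges used an odd number of times. These $h$ edges contain no cycle. They have odd degree exactly at $v$ and $v'$, or nowhere if $v=v'$. So they form a path from $v$ to $v'$, possibly empty. Following this path from $(v,z)$ leads to $(v',z')$.
\end{proof}

Now replace each vertex $b$ of $B$ by a \emph{fiber} of $\ell$ vertices. Replace each edge of $B$ by an independent, uniformly random perfect matching between the two fibers. A fixed set that occupies a fraction $x_b$ of each fiber $b$ is independent with probability at most
\[
\prod_{bb'\in E(B)}(1-x_{b'})^{x_b\ell}\ \le\ \exp\Big(-\ell\sum_{bb'\in E(B)}x_bx_{b'}\Big).
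\]
There are $2^{\ell N}<e^{\ell N}$ sets. So we can fix the matchings in such a way that every independent set satisfies
\begin{equation}\label{eq:mixing}
\sum_{bb'\in E(B)}x_bx_{b'}\le N .
\end{equation}
Call the resulting graph $G_\ell$. It is $d$-regular, so its independent sets form a $d$-extendible family.

\paragraph{Many Agents.}
For each fiber, take one agent who values exactly that fiber. Consider any outcome, and call a fiber \emph{poor} if $x_b<2/\sqrt d$. By~\eqref{eq:mixing}, at most $dN/4$ of the $dN/2$ edges of $B$ have no poor endpoint. So at least $N/4$ fibers are poor, and at least $N/8$ poor fibers lie on the same side of $B$. Their agents can deviate to the union of all fibers on that side. They block if
\[
\frac\ell8>(1+\delta)\frac{2\ell}{\sqrt d}+\alpha .
\]
By the choice of $d$, this holds for all large $\ell$.

\paragraph{Two Agents.}
Fix $\eps\in(0,1)$. Choose an integer $h$ with $(1-\eps)^h\le\eps^2$, and put
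\[
\eta=\eps^2/d^{\,h+1},\qquad q=\lceil1/\eps\rceil,\qquad C=d^{\,q}/\eta .
\]
Suppose that $\ell\ge\max\{C,h\}$. Consider two agents in a minor, with weights $w$ as in~\eqref{eq:weight} and total weight $V>0$. Call a vertex of $B$ \emph{heavy} if its fiber weighs at least $\eta V$. There are at most $1/\eta$ heavy vertices. We cut edges of $B$, together with the corresponding matchings of $G_\ell$, in two ways.
\begin{enumerate}
\item Choose $t$ uniformly from $\{0,\dots,q-1\}$. Cut every edge of $B$ whose endpoints are at distances $t$ and $t+1$ from the set of heavy vertices.
\item Select each edge of $H$ independently with probability $\eps$. Cut all edges of $B$ that project to a selected edge.
\end{enumerate}
Let $D$ be the set of endpoints of cut edges in $G_\ell$, and let the pieces be the components that remain after the cuts. Each vertex lies in $D$ with probability at most $(d+2)\eps$.

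The quantity $\sigma^2$ of Lemma~\ref{lem:pieces} is the sum of $w(j)w(j')$ over ordered pairs $(j,j')$ in a common piece. We divide these pairs into three kinds.
\begin{itemize}
\item \emph{The fiber of $j'$ is heavy.} At most $C\le\ell$ vertices of $B$ are within distance $t$ of a heavy vertex, so they induce a forest. The piece containing $j'$ lies over this forest, and therefore has at most $C$ vertices. These pairs contribute at most $2CV$.
\item \emph{The fiber of $j'$ is not heavy, and the labels of the two fibers differ in at most $h$ coordinates.} By Lemma~\ref{lem:labels}, there are at most $d^{\,h+1}$ such fibers for each $j$. These pairs contribute at most $d^{\,h+1}\eta V^2=\eps^2V^2$.
\item \emph{The labels differ in more than $h$ coordinates.} The two vertices share a piece only if none of these coordinates was selected. These pairs contribute at most $\eps^2V^2$ in expectation.
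\end{itemize}
By Jensen's inequality,
\[
\mathbf E\big[w(D)+\sigma\big]\ \le\ (d+2)\eps V+\sqrt{2CV+2\eps^2V^2}\ \le\ (d+4)\eps V+\sqrt{2CV}.
\]
By Lemma~\ref{lem:pieces}, the two agents can be served with an error no larger than this.

Let $g(V)$ be the supremum of the errors needed, over all $\ell$, all minors, and all pairs of agents with $V_1+V_2\le V$. The finitely many graphs with $\ell<\max\{C,h\}$ contribute a bounded error. Hence $\limsup_{V\to\infty}g(V)/V\le(d+4)\eps$. Since $\eps$ was arbitrary, $g(V)=o(V)$. This proves part~(b), with $k=d$. \qed

\section{Conclusion}

For extendible constraints, we showed that approximate proportionality for two agents in every minor, with a summable error, has two consequences. Local search is near-optimal for one agent, and an approximate core outcome can be computed for any number of agents. The short exchanges that Fain et al.\ used for matchings are thus forced by the existence of fair outcomes, and are not a special feature of matchings.

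Our results stop short of an exact characterization. A summable error suffices and an error of $o(V)$ does not, but we do not know whether summability is the precise threshold. Our general additive term is exponential in $1/\delta$ even when the error for two agents is constant, and it would be interesting to know whether a polynomial bound holds in that case. Finally, budgets show that some constraints that are not extendible admit an approximate core, while unions of stars show that others do not. We do not know a simple test that separates the two.

\end{document}
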